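\documentclass[11pt,envcountsect]{llncs}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,times}

\def\eps{\varepsilon}
\def\cost{\mathrm{cost}}
\def\dist{\mathrm{dist}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\inst}[1]{\langle #1\rangle}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}}

\title{A Short Proof of the Characterization of Deterministic Mechanisms for 2-Facility Location}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle
\pagestyle{plain}

\begin{abstract}
We study deterministic strategyproof mechanisms that place two facilities on the real line and approximate the agents' total distance to the nearest facility within a bounded factor. Fotakis and Tzamos proved that, for $n \geq 5$ agents, such a mechanism has a unique dictator unless it always opens the facilities at the two extreme locations. Their theorem shows that $n-2$ is the best possible deterministic approximation ratio.

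We give a short and self-contained proof of this theorem. It needs no median voter schemes, no threshold functions, and no classification of mechanisms for three agents. Instead, we shrink a coalition that obtains a facility from the middle of an instance until a single agent remains, and show that this agent is a dictator. The proof works for every $n \geq 4$. This is the exact range of the theorem, which is known to fail for $n = 3$.
\end{abstract}

\section{Introduction}
\label{s:intro}

In the \emph{2-Facility Location game}, each of $n$ agents reports a point of the real line, and a mechanism opens two facilities without using payments. An agent's cost is the distance from her true location to the nearer facility, and the \emph{social cost} is the sum of these costs. The mechanism should be \emph{strategyproof}, so that lying never lowers an agent's cost, and its social cost should stay within a bounded factor of the optimum. Following \cite{FT14}, we call a deterministic mechanism with these two properties \emph{nice}.

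\head{Previous Work.}
For one facility on the line, strategyproofness leads to the generalized median rules of Moulin \cite{Moul80}, and the median itself is optimal. Procaccia and Tennenholtz \cite{PT09} initiated the study of approximation ratios for two facilities. Their {\sc Two-Extremes} mechanism, which selects the smallest and the largest report, is strategyproof and has ratio $n-2$. Their lower bound of $3/2$ for deterministic mechanisms was raised to $2$ (asymptotically) in \cite{LWZ09}, and to $(n-1)/2$ by Lu et al.\ \cite{LSWZ10}.

Fotakis and Tzamos \cite{FT14} closed the gap with a characterization. For $n \geq 5$, a nice mechanism either is {\sc Two-Extremes} or has a unique \emph{dictator}, that is, an agent whose report always receives a facility. They also gave a nice mechanism for three agents, called {\sc Combined}, that is of neither kind. Their theorem does not cover $n = 4$.

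\head{Motivation and Contribution.}
The characterization is easy to state, but the proof in \cite{FT14}, the only one we know, is long. It uses thirteen lemmas and about as many auxiliary propositions. It first represents a three-agent mechanism locally by a median voter scheme, whose threshold and preferred agent depend on the identity and the location of the third agent. It then determines these parameters and classifies the three-agent mechanisms. Finally, it passes to $n$ agents, treating large and small coalitions separately.

Our proof is organized around one notion. A partition $(A,B,C)$ of the agents is \emph{central} if $B$ receives a facility in some instance where $A$, $B$, and $C$ occupy three points in this order. If no partition is central, the mechanism is {\sc Two-Extremes}. Otherwise, we argue in three steps.
\begin{enumerate}
\item In a central partition, the middle coalition receives a facility in \emph{every} instance with that order (Theorem~\ref{thm:three}).
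\item If the middle coalition is cut in two, one of the parts can be handed to its neighbor so that the partition stays central (Theorem~\ref{thm:contraction}). Hence, the middle coalition can be taken to be a single agent.
\item That agent is a dictator (Section~\ref{s:final}).
\end{enumerate}
The first two steps rest on the same tool, Lemma~\ref{l:slide}, which slides two nearby coalitions along the line. The second step is where we depart most from \cite{FT14}. There, a minimal decisive coalition with two or more members yields two disjoint decisive pairs, and a fifth agent is needed to reach a contradiction. Here, Lemma~\ref{l:slide} gives the contradiction directly, which also settles the case $n=4$.

We prove everything that we use, but many of the local arguments are borrowed. Image sets are a standard tool (see \cite{BP90}), and their use for coalitions of co-located agents is due to \cite{LSWZ10}. The device of placing one agent near the end of a hole, and then moving other agents onto that end, is from \cite{FT14}. So are the arguments behind Lemmas~\ref{l:extremes}, \ref{l:slide}, and~\ref{l:transfer}, and the last step of the proof. We give precise pointers along the way. The plan of shrinking a decisive group is familiar from proofs of Arrow's theorem (see e.g.\ \cite{Sen95}). What is new is the threshold-free proof of Theorem~\ref{thm:three}, the proof of Theorem~\ref{thm:contraction}, and the form of Lemma~\ref{l:slide} that serves both.

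\head{Other Related Work.}
Randomization avoids the linear lower bound. Lu et al.\ \cite{LSWZ10} obtained a ratio of $4$ for two facilities, which Ma and Peng \cite{MP26} improved to $11/3$ on the line and in other Ptolemaic spaces. Aziz et al.\ \cite{AMS26} obtained a constant ratio for three facilities on the line. We refer to \cite{CFLLW21} for a survey of the area.

\section{Model, Notation, and Preliminaries}
\label{s:prelim}

\head{Instances and Mechanisms.}
Let $N = \{1, \ldots, n\}$, $n \geq 3$, be the set of agents. An \emph{instance} is a tuple $\vec{x} \in \reals^n$ of locations. A \emph{mechanism} $F$ assigns to each instance two facilities $F_1(\vec{x}) \leq F_2(\vec{x})$, and $p \in F(\vec{x})$ means that one of them is at $p$. For a point $t$, let $\cost[t, F(\vec{x})]$ be the distance from $t$ to the nearer facility.

\head{Nice Mechanisms.}
$F$ is \emph{strategyproof} if $\cost[x_i, F(\vec{x})] \leq \cost[x_i, F(\vec{x}_{-i}, y)]$ for all $\vec{x}$, $i$, and $y$. It has \emph{approximation ratio} $\rho$ if, for all $\vec{x}$, the sum $\sum_i \cost[x_i, F(\vec{x})]$ is at most $\rho$ times its minimum over all pairs of facilities. It is \emph{nice} if it is strategyproof and has a finite ratio $\rho$, which may depend on $n$. From now on, $F$ is a fixed nice mechanism and $R = n\rho$.

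\head{Coalitions.}
A \emph{coalition} is a non-empty set of agents. It is \emph{at} $t$ if all its members are at $t$, and it then \emph{hosts} a facility if there is one at $t$. A \emph{partition} is an ordered triple $(A,B,C)$ of disjoint coalitions with union $N$. Given a partition, $\inst{a,b,c}$ denotes the instance with $A$ at $a$, $B$ at $b$, and $C$ at $c$. This notation does not presume that $a < b < c$.

\head{Image Sets.}
Fix the locations of all agents outside a coalition $S$. The \emph{image set} of $S$ consists of all points at which $F$ opens a facility as the common location of $S$ ranges over $\reals$.

\head{Conventions.}
The mechanism $\vec{x} \mapsto (-F_2(-\vec{x}), -F_1(-\vec{x}))$ is also nice. So every statement has a \emph{mirror image}, with left and right interchanged, which needs no separate proof. The symbol $\eps$ always denotes a sufficiently small positive number.

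\subsection{Basic Properties}

The next two propositions are standard \cite{LSWZ10,FT14}.

\begin{proposition}\label{prop:basic}
The following hold.
\begin{description}
\item[\rm (P1)] A coalition at $t$ cannot decrease the distance from $t$ to the nearer facility by changing its reports.
\item[\rm (P2)] If there is a facility at $p$ and some agents move to $p$, there is still a facility at $p$.
\item[\rm (P3)] If two intervals of length $w \geq 0$ contain all agents, then every agent is within distance $Rw$ of a facility. In particular, if the agents occupy at most two points, each of these points has a facility.
\end{description}
\end{proposition}

\begin{proof}
For (P1), change the reports one at a time. Each change is a deviation by an agent located at $t$. For (P2), apply (P1) to the agents who moved, since they could report their old locations. For (P3), the optimal social cost is at most $nw$.
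\qed\end{proof}

\begin{proposition}\label{prop:hole}
Let $I$ be the image set of $S$, and suppose that $S$ does not host a facility when it is at $t$. Then $t$ lies in a maximal open interval $(l,r)$ disjoint from $I$, called the \emph{hole} of $S$ around $t$. The hole is bounded, and a facility nearest to $t$ is at $l$ or at $r$. If $S$ moves to $l+\eps$, there is a facility at $l$, and if $S$ moves to $r-\eps$, there is a facility at $r$.
\end{proposition}

\begin{proof}
Let $F(s)$ be the outcome when $S$ is at $s$. By (P1), $\cost[s,F(s)] = \dist(s,I)$ for every $s$. Thus $\dist(t,I) > 0$, and the hole exists. It is bounded because, by (P3), $\cost[s,F(s)]$ is bounded independently of $s$. For $s \in (l,r)$, the outcome $F(s)$ has a facility at distance $\min\{s-l, r-s\}$ from $s$ and none in $(l,r)$. So it has a facility at an endpoint nearest to $s$. Now take $s = t$, $s = l+\eps$, and $s = r-\eps$.
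\qed\end{proof}

\section{The Characterization of Nice Mechanisms: Outline}
\label{s:outline}

We prove the main theorem of \cite{FT14} in the following form, with $n \geq 4$ in place of $n \geq 5$.

\begin{theorem}\label{thm:main}
Let $F$ be a nice mechanism for $n \geq 4$ agents. Then either $\min\vec{x} \in F(\vec{x})$ and $\max\vec{x} \in F(\vec{x})$ for every instance $\vec{x}$, or there is a unique agent $j$ with $x_j \in F(\vec{x})$ for every instance $\vec{x}$.
\end{theorem}

In \cite{FT14}, the first alternative is written as $F(\vec{x}) = (\min\vec{x}, \max\vec{x})$. The two forms are the same unless all agents share one location. On such instances, the spare facility can be put anywhere without affecting strategyproofness or the ratio, so the equality has to be understood up to that facility.

The two consequences drawn in \cite{FT14} now extend to $n = 4$. An anonymous mechanism cannot have a unique dictator, so {\sc Two-Extremes} is the only anonymous nice mechanism (again up to the spare facility). Moreover, its ratio is optimal.

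\begin{corollary}\label{cor:ratio}
For $n \geq 4$, no deterministic strategyproof mechanism has approximation ratio below $n-2$.
\end{corollary}

\begin{proof}
We may assume that the mechanism is nice. By Theorem~\ref{thm:main}, some agent hosts a facility whenever she is leftmost. Put her at $0$, put $n-2$ agents at $1$, and put the last agent at $n$. The optimal cost is at most $1$. If the other facility is to the left of $2$, the last agent pays more than $n-2$. Otherwise, each of the $n-2$ agents at $1$ pays $1$.
\qed\end{proof}

A partition $(A,B,C)$ is \emph{central} if $b \in F\inst{a,b,c}$ for some $a<b<c$. Our first step shows that the choice of $a$, $b$, and $c$ is irrelevant. This statement is also part of the three-agent classification in \cite{FT14}, and it is the only part that we need.

\begin{theorem}\label{thm:three}
Let $(A,B,C)$ be a partition.
\begin{description}
\item[\rm (a)] If it is not central, then $a, c \in F\inst{a,b,c}$ for all $a \leq b \leq c$.
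\item[\rm (b)] If it is central, then $b \in F\inst{a,b,c}$ for all $a < b < c$.
\end{description}
\end{theorem}

Our second step shrinks the middle coalition.

\begin{theorem}\label{thm:contraction}
Let $A, B_1, B_2, C$ be disjoint coalitions with union $N$. If $(A, B_1 \cup B_2, C)$ is central, then $(A \cup B_1, B_2, C)$ or $(A, B_1, B_2 \cup C)$ is central.
\end{theorem}

We prove these two theorems in Sections~\ref{s:three} and~\ref{s:contraction}, and deduce Theorem~\ref{thm:main} in Section~\ref{s:final}.

\section{Two Facilities for Three Coalitions: The Proof of Theorem~\ref{thm:three}}
\label{s:three}

\subsection{Facilities at the Extremes}

The first lemma applies to arbitrary instances. Its induction follows \cite[Section~6]{FT14}.

\begin{lemma}\label{l:extremes}
If $\min\vec{x} \notin F(\vec{x})$ or $\max\vec{x} \notin F(\vec{x})$, then there is a central partition $(A,B,C)$ such that, in $\vec{x}$, all of $A$ lies strictly to the left of all of $B$, and all of $B$ lies strictly to the left of all of $C$.
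\end{lemma}

\begin{proof}
Let $t_1 < \cdots < t_m$ be the occupied points. By symmetry, assume that $t_1 \notin F(\vec{x})$. We use induction on $m$, noting that $m \geq 3$ by (P3). Let $A$ be the set of agents at $t_1$, let $C$ be the set of agents at $t_m$, and let $B$ be the set of all others.

Move $A$ to $t_2$. If the new instance has no facility at $t_2$, the induction hypothesis gives a partition for it, and the same partition works for $\vec{x}$. Otherwise, $t_2$ is in the image set of $A$, so the hole $(l,r)$ of $A$ around $t_1$ has $r \leq t_2 < t_m$. Put $A$ at $r-\eps$, which produces a facility at $r$, and then move $B$ to $r$. By (P2), $r \in F\inst{r-\eps, r, t_m}$, so $(A,B,C)$ is central.
\qed\end{proof}

Theorem~\ref{thm:three}(a) follows from Lemma~\ref{l:extremes} if $a<b<c$, and from (P3) otherwise.

\subsection{Sliding Two Nearby Coalitions}

In the next lemma, Steps~1 and~2 adapt \cite[Appendix~A.1]{FT14}, and Step~3 adapts the first lemma of \cite[Section~4.3]{FT14}. The difference is that we do not ask the instance to be well separated. The other agents may be anywhere, as long as the left facility stays away from the two moving coalitions.

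\begin{lemma}\label{l:slide}
Let $B$ and $C$ be disjoint coalitions, fix the locations of all other agents, and let $F(y,z)$ be the outcome with $B$ at $y$ and $C$ at $z$. Let $b \in \reals$ and $\delta > 0$, and call a pair $(y,z)$ \emph{close} if $b \leq y < z \leq y+\delta$. Assume that
\begin{description}
\item[\rm (i)] $y \in F(y,y)$ for all $y \geq b$, and
\item[\rm (ii)] $F_1(y,z) < y-\delta$ for all close pairs $(y,z)$.
\end{description}
If $F_2(b,c) = b$ for some $c > b$, then $y \in F(y,z)$ for all $y \geq b$ and all $z \in \reals$.
\end{lemma}

\begin{proof}
Let $(y,z)$ be close. By (i), each of $B$ and $C$ can obtain a facility at distance $z-y \leq \delta$ by reporting the location of the other. By (P1), each therefore has a facility within distance $z-y$, and by (ii), this facility is $F_2(y,z)$. Hence,
\begin{equation}\label{eq:close}
F_1(y,z) < y-\delta \quad\mbox{and}\quad y \leq F_2(y,z) \leq z \qquad\mbox{for every close pair $(y,z)$.}
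\end{equation}
Call a point $y \geq b$ \emph{good} if $F_2(y,z_0) = y$ for some $z_0 > y$. By hypothesis, $b$ is good.

\head{Step 1: If $y$ is good and $(y,z)$ is close, then $F_2(y,z) = y$.}
Keep $B$ at $y$. When $C$ is at $z_0$, its nearest facility is at $y$, so $C$ has a hole of the form $(y,r)$. If $r \leq y+\delta$, then $(y, r-\eps)$ is close and yields a facility at $r$, contrary to (\ref{eq:close}). So the hole contains $(y,z]$, and (\ref{eq:close}) leaves only $F_2(y,z) = y$.

\head{Step 2: Every $y \geq b$ is good.}
It suffices to show that if $y$ is good, then so is each $y' \in (y, y+\delta)$. Keep $C$ at $z = y+\delta$. By Step~1, $y$ is in the image set of $B$. If $y' \notin F(y',z)$, the hole $(l,r)$ of $B$ around $y'$ therefore has $y \leq l < y'$. Then $(l+\eps, z)$ is close and yields a facility at $l$, contrary to (\ref{eq:close}). So $y' \in F(y',z)$. By (ii), this facility is $F_2(y',z)$, and $y'$ is good.

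\head{Step 3: The conclusion.}
Suppose that $y \geq b$ and $y \notin F(y,z)$, and let $(l,r)$ be the hole of $B$ around $y$. Move $B$ to $r-\eps$, which produces a facility at $r$, and then move $C$ to $r$. By (P2), $r \in F(r-\eps, r)$. But this pair is close, so Steps~1 and~2 give $F_2(r-\eps,r) = r-\eps$, a contradiction.
\qed\end{proof}

\begin{corollary}\label{cor:slide}
Let $(A,B,C)$ be a partition, and let $a<b<c$.
\begin{description}
\item[\rm (a)] If $F_2\inst{a,b,c} = b$, then $y \in F\inst{a,y,z}$ for all $y \geq b$ and all $z \in \reals$.
\item[\rm (b)] If $F_1\inst{a,b,c} = b$, then $y \in F\inst{z,y,c}$ for all $y \leq b$ and all $z \in \reals$.
\end{description}
\end{corollary}

\begin{proof}
For (a), fix $A$ at $a$ and apply Lemma~\ref{l:slide} with $\delta = (b-a)/(R+2)$. Both hypotheses follow from (P3): for (ii), a close pair has $F_1 \leq a + R\delta = b-2\delta$. Part (b) is the mirror image.
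\qed\end{proof}

\subsection{Central Partitions}

We next show that two coalitions cannot both win the middle position against the same outer coalition. The idea of reordering two agents and sending the third far away comes from \cite[Section~4.3]{FT14}.

\begin{lemma}\label{l:exclusive}
If $(A,B,C)$ is central, then neither $(B,A,C)$ nor $(A,C,B)$ is central.
\end{lemma}

\begin{proof}
By symmetry, it suffices to treat $(B,A,C)$. Choose $a<b<c$ with $b \in F\inst{a,b,c}$. We may assume that $b = F_2\inst{a,b,c}$. Indeed, if $b = F_1\inst{a,b,c}$, then by Corollary~\ref{cor:slide}(b), a facility stays at $b$ as $A$ moves left. Once $A$ is far enough, (P3) puts the other facility to the left of $b$.

By Corollary~\ref{cor:slide}(a), $b \in F\inst{a,b,z}$ for all $z$. For large $z$, (P3) puts the other facility to the right of $b$, so $b = F_1\inst{a,b,z}$. Corollary~\ref{cor:slide}(b) now gives the following.
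\begin{quote}
For all large $z$, if $C$ is at $z$ and $B$ is at a point $y \leq b$, then $B$ hosts a facility, at whichever point $A$ is.
\end{quote}
If $(B,A,C)$ were central too, the same would hold with $A$ and $B$ interchanged and some $b'$ in place of $b$. Let $t = \min\{b,b'\}$, and put $A$ at $t-1$, $B$ at $t$, and $C$ at a large $z$. The facilities are then at $t-1$ and $t$. This contradicts (P3) when $z - t > R$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:three}(b)]
Let $(A,B,C)$ be central. Call an interval $(a,c)$, $a<c$, \emph{full} if $b \in F\inst{a,b,c}$ for every $b \in (a,c)$. We must show that all intervals are full.

We first claim that $(a,c)$ is full as soon as $b \in F\inst{a,b,c}$ for one $b \in (a,c)$. Keep $A$ at $a$ and $C$ at $c$. The image set of $B$ contains $b$, and by (P3) it contains $a$ and $c$. So if $(a,c)$ is not full, $B$ has a hole $(l,r)$ contained in $(a,b)$ or in $(b,c)$. In the first case, put $B$ at $r-\eps$, which produces a facility at $r < c$, and move $A$ to $r$. By (P2), $(B,A,C)$ is central. In the second case, $(A,C,B)$ is central by the mirror argument. Both contradict Lemma~\ref{l:exclusive}, which proves the claim. In particular, some interval is full.

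Now let $(a,c)$ be full, let $\theta = (R+1)/(R+2)$, and let $b = a+\theta(c-a)$. Since $R(c-b) < b-a$, (P3) shows that $F\inst{a,b,c}$ has a facility to the left of $b$. Thus $F_2\inst{a,b,c} = b$. By Corollary~\ref{cor:slide}(a) and the claim, $(a,z)$ is full whenever $z-a > \theta(c-a)$. Since $\theta<1$ is a constant, repeating this argument shows that $(a,z)$ is full for every $z > a$.

So we may move the right endpoint of a full interval freely, and by symmetry also the left endpoint. Such moves lead from any interval to any other.
\qed\end{proof}

\section{Shrinking the Middle Coalition: The Proof of Theorem~\ref{thm:contraction}}
\label{s:contraction}

Suppose that $(A, B_1 \cup B_2, C)$ is central, but neither $(A \cup B_1, B_2, C)$ nor $(A, B_1, B_2 \cup C)$ is. We show that the right facility cannot follow $C$ when $C$ moves far away.

Fix $A$ at $-L$, where $L = 2R+2$, and fix $B_1$ at $0$. Let $F(y,z)$ be the outcome with $B_2$ at $y$ and $C$ at $z$. For all $0 < y \leq z$, we have
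\begin{equation}\label{eq:barrier}
y \in F(y,y) \qquad\mbox{and}\qquad F_1(y,z) \leq 0.
\end{equation}
The first assertion is Theorem~\ref{thm:three}(a) for $(A, B_1, B_2 \cup C)$. For the second, Theorem~\ref{thm:three}(a) for $(A \cup B_1, B_2, C)$ shows that $A$ can obtain a facility at $0$ by reporting $0$, and we apply (P1).

Next, we show that $F_2(1,2) = 1$, using two deviations of the kind used in \cite[Section~5]{FT14}.
\begin{itemize}
\item If $C$ reports $1$, it obtains a facility at $1$, by (\ref{eq:barrier}). So (P1) gives $F_2(1,2) \geq 1$.
\item If $B_1$ reports $1$, it obtains a facility at $1$, by Theorem~\ref{thm:three}(b) for $(A, B_1 \cup B_2, C)$. So by (P1), $F(1,2)$ has a facility in $[-1,1]$. Since (P3) gives $F_1(1,2) \leq -L+2R = -2$, it follows that $F_2(1,2) \leq 1$.
\end{itemize}

By (\ref{eq:barrier}), Lemma~\ref{l:slide} applies to $B_2$ and $C$ with $b = 1$ and $\delta = 1/2$. It gives $1 \in F(1,z)$ for all $z$. For $z \geq 1$, we also have $F_1(1,z) \leq 0$, so $F_2(1,z) = 1$ and the agents of $C$ pay $z-1$. But by (P3), they pay at most $R(L+1)$. For large $z$, this is a contradiction. \qed

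\section{From One Middle Agent to a Dictator: The Proof of Theorem~\ref{thm:main}}
\label{s:final}

We need one more observation, which is the core of the first lemma of \cite[Section~5]{FT14}. It lets us transfer agents between the two outer coalitions, provided that neither becomes empty.

\begin{lemma}\label{l:transfer}
Let $A, S, B, C$ be disjoint coalitions with union $N$. Then $(A \cup S, B, C)$ is central if and only if $(A, B, S \cup C)$ is central.
\end{lemma}

\begin{proof}
The two implications are mirror images, so let $(A \cup S, B, C)$ be central. Put $A \cup S$ at $0$, $B$ at $1$, and $C$ at $R+2$. One facility is at $1$ by Theorem~\ref{thm:three}(b), and the other lies in $[2,\infty)$ by (P3). So the agents of $S$ pay $1$. If $(A, B, S \cup C)$ were not central, then by Theorem~\ref{thm:three}(a), $S$ could obtain a facility at $0$ by reporting $R+2$. This contradicts (P1).
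\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If no partition is central, Lemma~\ref{l:extremes} gives the first alternative. Otherwise, choose a central partition whose middle coalition is as small as possible. By Theorem~\ref{thm:contraction}, it has the form $(A, \{j\}, C)$.

Pick $k \in A$, and let $D = N \setminus \{j,k\}$. By Lemma~\ref{l:transfer}, applied to $S = A \setminus \{k\}$ if this set is non-empty, $(\{k\}, \{j\}, D)$ is central. Since $n \geq 4$, we can split $D$ into two coalitions $D_1$ and $D_2$. Three more transfers show, in turn, that
\[
(\{k\} \cup D_1, \{j\}, D_2), \qquad (D_1, \{j\}, D_2 \cup \{k\}), \qquad (D, \{j\}, \{k\})
\]
are central.

We finish as in \cite[Section~6]{FT14}. Suppose that $x_j \notin F(\vec{x})$ for some instance $\vec{x}$, and let $(l,r)$ be the hole of $\{j\}$ around $x_j$. Then $x_k < r$ or $x_k > l$. Since both $(\{k\}, \{j\}, D)$ and $(D, \{j\}, \{k\})$ are central, the two cases are symmetric, and we assume that $x_k < r$. Move $j$ to $r-\eps$, which produces a facility at $r$, and then move $D$ to $r$. By (P2), there is still a facility at $r$, and by Theorem~\ref{thm:three}(b), the other one is at $r-\eps$. So agent $k$ pays $r-\eps-x_k$. By (P3), this is at most $R\eps$, which is false for small $\eps$. Hence, $j$ is a dictator.

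Finally, if there were two dictators, we could put them at $0$ and $1$, and put everybody else at $R+2$. This would contradict (P3).
\qed\end{proof}

\section{Discussion and Open Problems}

The hypothesis $n \geq 4$ is used only to split $D$ in the last proof. With three agents, $(\{k\},\{j\},D)$ can be central while its reverse is not, and this is what happens for the {\sc Combined} mechanism of \cite{FT14}.

Like the original theorem, Theorem~\ref{thm:main} does not say where a dictatorial mechanism opens its second facility, and it would be interesting to describe all possible rules. Fotakis and Tzamos also ask whether their impossibility result for three or more facilities holds without anonymity. Our argument does not answer this question, but Lemma~\ref{l:slide} and Theorem~\ref{thm:contraction} make no use of anonymity and may be a useful starting point.

\end{document}
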